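\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\row}{\mathrm{in}}
\newcommand{\col}{\mathrm{out}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{Rank stability and preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study representations of the double of a connected quiver $Q$ which
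satisfy the preprojective relation up to an error of rank $r$, over an
algebraically closed field of characteristic zero. We show that if $Q$ is
wild, each of them is a corner of a module over the preprojective algebra
whose dimension is larger by $O(r)$. The bound is independent of the
dimension of the representation. For example, if $g\geq 2$ and the sum of
$g$ commutators has rank $r$, it can be made to vanish by adding
$\lceil r/(2g-2)\rceil$ rows and columns to the matrices. If $Q$ is Euclidean,
we construct representations of dimension $n$ for which the number of
additional dimensions is at least of the order of $\sqrt{rn}$.
It follows that the preprojective algebra is rank-stable at a linear rate
if and only if $Q$ is not Euclidean.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite connected quiver. Its preprojective algebra $\Pi$,
which goes back to Gelfand--Ponomarev \cite{GP}, is defined by one quadratic
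relation at each vertex. Two familiar matrix equations are special cases:
\begin{itemize}
\item[1)] the equation $[X,Y]=0$, for the quiver with one loop;
\item[2)] the equation $[X_1,Y_1]+\dots+[X_g,Y_g]=0$, for the quiver with
$g$ loops, which is the additive form of the relation of a surface group.
\end{itemize}
Matrices which satisfy the preprojective relations up to an error of small
rank arise in Nakajima's construction of quiver varieties \cite{Nak94},
where the error factors through the framing. One would like to know how far
such matrices are from an exact solution, when distances are also measured by
the rank.

This is an instance of the stability problem for the rank metric, the metric
which underlies Arzhantseva--P\u{a}unescu's theory of linear soficity
\cite{AP}. Elek--Grabowski \cite{EG} solved the problem for commuting unitary
or self-adjoint matrices. Bauer--Blachar--Greenfeld \cite{BBG} took up the
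general question of which algebras are rank-stable and showed, among other
things, that finite-dimensional algebras are. This covers $\Pi$ when $Q$ is
a Dynkin quiver. For permutations, there are quantitative results on the groups
corresponding to 1) and 2). Becker--Mosheiff \cite{BM} proved that the
stability rate of $\mathbb{Z}^2$ is polynomial and no better than a square root.
Lazarovich--Levit--Minsky \cite{LLM} proved that surface groups of higher genus
are flexibly stable in the sense of \cite{BL}, which means that one may
slightly enlarge the permuted set. Their rate is linear up to a logarithmic
factor.

In this article, we determine all quivers whose preprojective algebra is
rank-stable at a linear rate, a slight enlargement of the space being allowed.
More precisely,
\begin{itemize}
\item[-] for each wild quiver, we remove an error of rank $r$ by adding $O(r)$
rows and columns, without changing any of the given entries; this order of
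magnitude is optimal;
\item[-] we give an explicit sufficient condition on the added dimension vector
in terms of the Cartan matrix, which also applies to deformed preprojective
algebras;
\item[-] for each Euclidean quiver, we show that no bound in terms of $r$ alone
exists and that the rate can be no better than a square root;
\item[-] we deduce a linear stability theorem for nilpotent matrices whose sum
has small rank.
\end{itemize}
Thus, for this question, the wild quivers behave like the Dynkin quivers.
The statements are collected in section~\ref{s:results}.

For the quiver with one loop, adding rows and columns amounts to
forming a commuting extension in the sense of Degani--Schiff--Tannor
\cite{DST}. They observed that the number of new rows is at least half the
rank of the commutator, an inequality which is close to Strassen's bound for
tensor rank \cite{Str}. Our examples show that a commutator of rank one may
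already require a number of new rows of the order of $\sqrt{n}$.

Our results have two limitations. In the Euclidean case, we prove lower bounds
only. In the wild case, we do not decide whether the enlargement of the space
can be avoided.

\section{Notation and main results}\label{s:results}

\subsection{The double quiver}\label{ss:double}
Let $k$ be an algebraically closed field of characteristic zero. Let $Q$ be a
finite connected quiver with vertex set $Q_0$. Loops and multiple arrows are
allowed. We call $Q$ {\em Dynkin}, respectively {\em Euclidean}, if its
underlying graph is an ADE diagram, respectively an extended ADE diagram, and
{\em wild} otherwise. The quiver with one vertex and one loop is Euclidean.

The double $\ol{Q}$ has the arrows of $Q$ and, for each of them, an arrow in
the opposite direction. For an arrow $h$ of $\ol{Q}$, we denote its source by
$s(h)$, its target by $t(h)$ and the opposite arrow by $\ol{h}$. We put
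$\varepsilon(h)=1$ if $h$ belongs to $Q$ and $\varepsilon(h)=-1$ otherwise.
The Cartan matrix $C$ is given by
\[
(Cz)_i=2z_i-\sum_{t(h)=i} z_{s(h)},\qquad z\in\mathbb{Z}^{Q_0}.
\]
Here and below, $h$ ranges over arrows of $\ol{Q}$.

A {\em graded space} is a finite-dimensional $Q_0$-graded vector space over
$k$. For graded spaces $X$ and $Y$, put
\[
L(X,Y)=\bigoplus_{i}\Hom(X_i,Y_i),\qquad
E(X,Y)=\bigoplus_{h}\Hom(X_{s(h)},Y_{t(h)}).
\]
For $q\in E(X,Y)$ and $p\in E(Y,Z)$, we define $p\cdot q\in L(X,Z)$ by
\[
(p\cdot q)_i=\sum_{t(h)=i}\varepsilon(h)\,p_h\,q_{\ol{h}}.
\]
If $X=Z$, the total traces satisfy $\tr(p\cdot q)=-\tr(q\cdot p)$.

A {\em representation} of $\ol{Q}$ on $V$ is an element $x\in E(V,V)$. We write
$\dim x=\dim V$ and $\mu(x)=x\cdot x$. The representation is a
{\em $\Pi$-module} if $\mu(x)=0$. More generally, for $\lambda\in k^{Q_0}$, it
is a module over the deformed preprojective algebra $\Pi^\lambda$ of
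\cite{CBH} if $\mu(x)_i$ is the scalar $\lambda_i$ for each vertex $i$.

\subsection{Dilations and rank stability}\label{ss:stability}
Let $x$ be a representation on $V$. Its {\em defect} is
\[
\df(x)=\sum_{i\in Q_0}\rk\mu(x)_i .
\]
We define $\dist(x)$ to be the minimum of the numbers
\[
\dim Z+\sum_h \rk\big(y_h-(x_h\oplus 0)\big),
\]
where $Z$ ranges over the graded spaces and $y$ over the $\Pi$-modules on
$V\oplus Z$. We call $\Pi$ {\em rank-stable} if, for each $\epsilon>0$, there
is a $\delta>0$ such that $\df(x)\leq\delta\dim x$ implies
$\dist(x)\leq\epsilon\dim x$, cf.~\cite{BBG}. Notice that we keep the vertex
idempotents exact. We say that $\Pi$ is {\em rank-stable at a linear rate} if
there is a constant $\kappa$ such that $\dist(x)\leq\kappa\df(x)$ for all $x$.

A {\em dilation of $x$ by $Z$} is a representation on $V\oplus Z$ of the form
\[
y=\begin{pmatrix} x & a\\ b & c\end{pmatrix},\qquad
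a\in E(Z,V),\quad b\in E(V,Z),\quad c\in E(Z,Z).
\]
Let $\dil(x)$ be the smallest dimension of a graded space $Z$ such that some
dilation of $x$ by $Z$ is a $\Pi$-module. By Lemma~\ref{lemma:comparison}, this
number is finite and agrees with $\dist(x)$ up to constant factors.

\begin{theorem}[section~\ref{ss:conclusion}]\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[a)] the algebra $\Pi$ is rank-stable at a linear rate;
\item[b)] there is a constant $\kappa$ such that $\dil(x)\leq\kappa\df(x)$
for each representation $x$ of $\ol{Q}$;
\item[c)] the quiver $Q$ is not Euclidean.
\end{itemize}
\end{theorem}

If the dilation $y$ above is a $\Pi$-module, then $\mu(x)=-a\cdot b$. Hence we
always have $\df(x)\leq N\dil(x)$, where $N$ is the number of arrows of
$\ol{Q}$. So the bound in b) has the best possible order of magnitude.

\subsection{Wild quivers}\label{ss:results-wild}
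Let us call $z\in\mathbb{N}^{Q_0}$ {\em admissible} if it is the dimension
vector of a simple $\Pi$-module on which at least one arrow acts non trivially.

\begin{theorem}[section~\ref{ss:proof-dilation}]\label{thm:dilation}
Let $x$ be a representation of $\ol{Q}$ of dimension vector $v$ and let
$\lambda\in k^{Q_0}$. Let $Z$ be a graded space whose dimension vector $z$ is
admissible. Suppose that $\sum_i\lambda_i(v_i+z_i)=0$ and that
\[
\rk\big(\mu(x)_i-\lambda_i\big)\leq -(Cz)_i\qquad\mbox{for all } i\in Q_0 .
\]
Then some dilation of $x$ by $Z$ is a $\Pi^\lambda$-module.
\end{theorem}

The condition on $\lambda$ is necessary, as one sees by taking traces. For
$\lambda=0$, the hypotheses do not involve $v$. If $Q$ is wild, there are enough
admissible vectors to obtain the following corollary.

\begin{corollary}[section~\ref{ss:admissible}]\label{cor:wild}
\begin{itemize}
\item[a)] Suppose that $Q$ is wild. There is a vector $z^0\in\mathbb{N}^{Q_0}$
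with $z^0_i>0$ and $(Cz^0)_i<0$ for all $i$. For each such vector and each
representation $x$, we have
\[
\dil(x)\leq 3\Big(\sum_i z^0_i\Big)\df(x).
\]
\item[b)] Let $g\geq 2$ and let $X_1,Y_1,\dots,X_g,Y_g$ be $n\times n$ matrices
such that $\sum_j[X_j,Y_j]$ has rank $r$. Then they are the upper left
corners of square matrices $X'_1,Y'_1,\dots,X'_g,Y'_g$ of size
$n+\lceil r/(2g-2)\rceil$ with $\sum_j[X'_j,Y'_j]=0$.
\end{itemize}
\end{corollary}

\subsection{Euclidean quivers}\label{ss:results-euclidean}
If $Q$ is Euclidean, a vector $z$ with $Cz\leq 0$ satisfies $Cz=0$, so that
Theorem~\ref{thm:dilation} only applies to exact solutions. The next theorem
shows that no other construction can yield a linear bound.

\begin{theorem}[section~\ref{ss:mckay}]\label{thm:euclidean}
Suppose that $Q$ is Euclidean. There is a constant $\kappa$ such that, for all
integers $r,\ell\geq 1$, there is a representation $x$ of $\ol{Q}$ with
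\[
\dim x\leq\kappa\, r\ell^2,\qquad \df(x)\leq r,\qquad \dil(x)\geq r\ell/36 .
\]
\end{theorem}

In particular, an estimate
$\dist(x)=O\big(\df(x)^{\theta}(\dim x)^{1-\theta}\big)$ can only hold for a
Euclidean quiver if $\theta\leq 1/2$.

\subsection{Sums of nilpotent matrices}\label{ss:results-nilpotent}
For star-shaped quivers, Crawley-Boevey's correspondence \cite{CB03b} between
representations and tuples of matrices turns Theorem~\ref{thm:main} into the
following statement.

\begin{corollary}[section~\ref{ss:stars}]\label{cor:nilpotent}
Let $m_1,\dots,m_p\geq 2$ be integers such that
$\sum_i(1-1/m_i)\neq 2$. There is a constant $\kappa$ with the following
property. Let $A_1,\dots,A_p$ be $n\times n$ matrices with $A_i^{m_i}=0$ whose
sum has rank $r$. Then there are square matrices $A'_1,\dots,A'_p$, of a common
size between $n$ and $n+\kappa r$, such that
\[
(A'_i)^{m_i}=0,\qquad \sum_i A'_i=0,\qquad
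\rk\big(A'_i-(A_i\oplus 0)\big)\leq\kappa r .
\]
\end{corollary}

\section{Dilations and perturbations}\label{s:comparison}

We first compare the two ways of correcting a representation and then treat
the Dynkin case. Let $N$ be the number of arrows of $\ol{Q}$.

\begin{lemma}\label{lemma:comparison}
For each representation $x$, we have
\[
\dil(x)\leq 2\dist(x)\quad\mbox{and}\quad \dist(x)\leq(2N+1)\dil(x).
\]
\end{lemma}

\begin{proof}
If $y$ is a dilation of $x$ by $Z$, each map $y_h-(x_h\oplus 0)$ has rank at
most $2\dim Z$. This gives the second inequality.

For the first one, let $y$ be a $\Pi$-module on $Y=V\oplus Z$ which realizes
$\dist(x)$. For each arrow $h$, factor the map $(x_h\oplus 0)-y_h$ through its
image $R_h$ and write it as $\psi_h\phi_h$. Let $U$ be the graded space which is
the direct sum, over all $h$, of a copy $R'_h$ of $R_h$ at the vertex $s(h)$
and a copy $R''_h$ at the vertex $t(h)$. Let $u_h$ be the identity
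$R'_h\to R''_h$, extended by zero. All paths of length two act by zero, so that
$u$ is a $\Pi$-module.

The $\phi_h$ define a graded map $\phi:Y\to U$ with image in
$\bigoplus R'_h$. The $\psi_h$ define a graded map $\psi:U\to Y$ which vanishes
on $\bigoplus R'_h$. Let $\iota:Y\to Y\oplus U$ have the components $1,\phi$
and let $\pi:Y\oplus U\to Y$ have the components $1,\psi$. Then we have
$\pi\iota=1$ and
\[
\pi\,(y_h\oplus u_h)\,\iota=y_h+\psi_h\phi_h=x_h\oplus 0 .
\]
Thus, with respect to the decomposition
$Y\oplus U=\iota(V)\oplus(\iota(Z)\oplus\ker\pi)$, the $\Pi$-module $y\oplus u$
is a dilation of $x$. The added space has dimension
$\dim Z+2\sum_h\dim R_h\leq 2\dist(x)$.
\end{proof}

The rank stability of finite-dimensional algebras is due to \cite{BBG}. We
include an argument for $\Pi$ in order to exhibit the rate.

\begin{lemma}\label{lemma:dynkin}
If $Q$ is a Dynkin quiver, then $\Pi$ is rank-stable at a linear rate.
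\end{lemma}

\begin{proof}
The algebra $\Pi$ is finite-dimensional and graded by path length. Choose
$m$ such that it vanishes in all degrees $\geq m$, and let $M$ be the number of
paths of length $<m$ in $\ol{Q}$. Let $x$ be a representation on $V$ and let
$V^0\subset V$ be the intersection of the kernels of the maps $\mu(x)p(x)$,
where $p$ ranges over these paths. It is a graded subspace of codimension at
most $M\df(x)$.

A path $p$ of length $\geq m$ lies in the ideal of relations. Hence $p(x)$ is a
linear combination of maps $p'(x)\mu(x)p''(x)$ with $p''$ shorter than $p$. By
induction on the length, the map $\mu(x)p(x)$ vanishes on $V^0$ for every path
$p$. So $V^0$ is a subrepresentation and a $\Pi$-module. Let $y$ agree with $x$
on $V^0$ and vanish on a graded complement. Then $y$ is a $\Pi$-module and each
$y_h-x_h$ has rank at most $M\df(x)$.
\end{proof}

\section{The wild case}\label{s:wild}

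\subsection{The complex of a simple module}\label{ss:simple}
For a graded space $X$, let $\widetilde{X}$ be the graded space with
$\widetilde{X}_i=\bigoplus_{t(h)=i}X_{s(h)}$. An element $p\in E(X,Y)$
determines graded maps
\[
p^{\row}:\widetilde{X}\to Y\quad\mbox{and}\quad p^{\col}:X\to\widetilde{Y},
\]
whose components at the arrow $h$ are $\varepsilon(h)p_h$ and $p_{\ol{h}}$.
The assignments $p\mapsto p^{\row}$ and $p\mapsto p^{\col}$ are isomorphisms
from $E(X,Y)$ onto $L(\widetilde{X},Y)$ and $L(X,\widetilde{Y})$, and we have
$p\cdot q=p^{\row}q^{\col}$. We write $L(X,X)_0$ for the space of graded
endomorphisms of total trace zero. The following facts are standard,
cf.~\cite{CB01}.

\begin{lemma}\label{lemma:simple}
Let $\gamma_0$ be a simple $\Pi$-module on a graded space $Z$ of dimension
vector $z$. Suppose that $\gamma_0\neq 0$.
\begin{itemize}
\item[a)] There is a graded decomposition $\widetilde{Z}=P\oplus H\oplus P'$
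such that $\gamma_0^{\col}$ is an isomorphism from $Z$ onto $P$, while
$\gamma_0^{\row}$ vanishes on $P\oplus H$ and induces an isomorphism from $P'$
onto $Z$. The dimension vector of $H$ is $-Cz$.
\item[b)] The differential of $\mu:E(Z,Z)\to L(Z,Z)_0$ at $\gamma_0$ is
surjective.
\end{itemize}
\end{lemma}

\begin{proof}
a) The kernel of $\gamma_0^{\col}$ is the common kernel of the arrows. It is a
proper submodule and so it vanishes. The image of $\gamma_0^{\row}$ is the sum
of the images of the arrows. It is a non zero submodule and so it equals $Z$.
Moreover, we have $\gamma_0^{\row}\gamma_0^{\col}=\mu(\gamma_0)=0$. We take for
$P$ the image of $\gamma_0^{\col}$, for $H$ a complement of $P$ in the kernel of
$\gamma_0^{\row}$ and for $P'$ a complement of this kernel.

b) The differential takes $\zeta$ to $\gamma_0\cdot\zeta+\zeta\cdot\gamma_0$.
For $\phi\in L(Z,Z)$, we have
\[
\tr\big(\phi\,(\gamma_0\cdot\zeta+\zeta\cdot\gamma_0)\big)=
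\sum_h\varepsilon(h)\tr\big((\phi_{t(h)}\gamma_{0,h}-\gamma_{0,h}\phi_{s(h)})\,
\zeta_{\ol{h}}\big).
\]
So the orthogonal of the image with respect to the trace form is the
endomorphism algebra of $\gamma_0$. By Schur's lemma, it consists of the scalars.
\end{proof}

\subsection{Construction of the dilation}\label{ss:proof-dilation}
We now prove Theorem~\ref{thm:dilation}. The space $H$ of
Lemma~\ref{lemma:simple} will serve as a framing for $x$. This is related to two
constructions of Crawley-Boevey: the replacement of a framing by an additional
vertex \cite{CB01}, and the description of a quiver variety near a semi-simple
module by a quiver whose vertices are the simple summands \cite{CB03a}.
We will need no assumption on $x$ because we multiply the arrows of $Z$ by a
large scalar.

Choose a simple $\Pi$-module $\gamma_0\neq 0$ on $Z$ and a decomposition
$\widetilde{Z}=P\oplus H\oplus P'$ as in the lemma. By the hypothesis on the
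ranks, there are graded maps $J:V\to H$ and $I:H\to V$ such that
\[
\mu(x)+IJ=\lambda .
\]
For $\alpha\in L(P,V)$ and $\beta\in L(V,P')$, define $a\in E(Z,V)$ and
$b\in E(V,Z)$ by
\[
a^{\row}=\begin{pmatrix}\alpha & I & 0\end{pmatrix}:P\oplus H\oplus P'\to V,
\qquad
b^{\col}=\begin{pmatrix}0\\ J\\ \beta\end{pmatrix}:V\to P\oplus H\oplus P'.
\]
For all $\alpha$ and $\beta$, we have $a\cdot b=IJ$. For $\gamma\in E(Z,Z)$ and
a non zero scalar $\tau$, consider the dilation
\[
y=\begin{pmatrix}x & a\\ b & \tau^{-1}\gamma\end{pmatrix}.
\]
The upper left block of $\mu(y)$ is $\mu(x)+a\cdot b=\lambda$. By looking at the
other three blocks, we see that $y$ is a $\Pi^\lambda$-module if and only if
\begin{equation}\label{eq:system}
\begin{aligned}
F_1&:=a^{\row}\gamma^{\col}+\tau\,x\cdot a=0,\\
F_2&:=\gamma^{\row}b^{\col}+\tau\,b\cdot x=0,\\
F_3&:=\mu(\gamma)+\tau^2\,(b\cdot a-\lambda)=0 .
\end{aligned}
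\end{equation}
These equations also make sense for $\tau=0$. Since $\mu(x)$ has trace zero,
we have
\[
\tr(b\cdot a)=-\tr(a\cdot b)=-\sum_i\lambda_iv_i=\sum_i\lambda_iz_i .
\]
So the trace of $F_3$ vanishes identically. Thus $F=(F_1,F_2,F_3)$, considered
as a function of $(\tau,\alpha,\beta,\gamma)$, is a morphism
\[
\mathbb{A}^1\times L(P,V)\times L(V,P')\times E(Z,Z)\longrightarrow
L(Z,V)\times L(V,Z)\times L(Z,Z)_0 .
\]
It vanishes at the point $o=(0,0,0,\gamma_0)$, because $\gamma_0^{\col}$ has
its image in $P$ and $\gamma_0^{\row}$ vanishes on $H$.

Let us consider the differential of $F$ at $o$ with respect to
$(\alpha,\beta,\gamma)$. For $\tau=0$, the variable $\alpha$ only occurs in
$F_1$ and the variable $\beta$ only in $F_2$. So the differential is block
triangular. Its diagonal blocks are
\[
\alpha\mapsto\alpha\,\gamma_0^{\col},\qquad
\beta\mapsto\gamma_0^{\row}\beta,\qquad d\mu_{\gamma_0}.
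\]
By Lemma~\ref{lemma:simple}, the first two are bijective and the third one is
surjective. By the Jacobian criterion, the projection
$\tau:F^{-1}(0)\to\mathbb{A}^1$ is smooth at $o$. Hence it is open in a
neighbourhood of $o$. Therefore, the system~(\ref{eq:system}) has a solution
over $k$ with $\tau\neq 0$. This proves Theorem~\ref{thm:dilation}.

\subsection{Admissible vectors}\label{ss:admissible}
Let $(\ ,\ )$ be the symmetric bilinear form defined by $C$ and put
$p(z)=1-\frac12(z,z)$. We will use two results.
\begin{itemize}
\item[-] A non zero vector $z\in\mathbb{N}^{Q_0}$ with connected support and
$Cz\leq 0$ is a positive root, cf.~\cite{Kac} and section~2 of \cite{CB01}.
\item[-] A positive root $z$ is the dimension vector of a simple $\Pi$-module
if and only if $p(z)>\sum_j p(\beta^j)$ for each decomposition
$z=\beta^1+\dots+\beta^q$ into $q\geq 2$ positive roots
(Theorem~1.2 of \cite{CB01}).
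\end{itemize}
The inequality in the second statement holds whenever
\begin{equation}\label{eq:cuts}
(\beta,z-\beta)\leq -2\quad\mbox{for all integer vectors }
0\leq\beta\leq z \mbox{ with } \beta\neq 0,z .
\end{equation}
Indeed, in this case, we have
\[
p(z)-\sum_j p(\beta^j)=1-q-\frac12\sum_j(\beta^j,z-\beta^j)\geq 1 .
\]

\begin{lemma}\label{lemma:admissible}
If $z_i\geq 2$ and $(Cz)_i\leq -3$ for all $i$, then $z$ is admissible.
\end{lemma}

\begin{proof}
A simple module of dimension at least two has a non zero arrow. So it is enough
to check (\ref{eq:cuts}). Write $\beta_i=\theta_iz_i$, where
$0\leq\theta_i\leq 1$. By expanding both sides, one obtains the identity, used
by Kac \cite{Kac} in his study of the fundamental region,
\[
-(\beta,z-\beta)=-\sum_i\theta_i(1-\theta_i)\,z_i\,(Cz)_i+
\frac12\sum_h z_{s(h)}z_{t(h)}\,(\theta_{s(h)}-\theta_{t(h)})^2 .
\]
Each term on the right makes a non negative contribution. If
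$0<\beta_i<z_i$ for some $i$, the first sum contributes at least
$3(z_i-1)/z_i>1$. Otherwise, each $\theta_i$ is $0$ or $1$ and both values
occur. Since $Q$ is connected, the second sum then contributes at least $4$.
As the left hand side is an integer, it is at least $2$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wild}]
a) Since $Q$ is wild, the matrix $C$ is not positive semi-definite. So the
largest eigenvalue of the non negative irreducible matrix $2-C$ exceeds $2$. By
the Perron--Frobenius theorem, there is a corresponding eigenvector with
positive components. A multiple of a close rational approximation to it is the
required vector $z^0$. Now suppose that $r=\df(x)$ is non zero. The vector
$z=3rz^0$ is admissible by Lemma~\ref{lemma:admissible} and satisfies
$-(Cz)_i\geq r$ for all $i$. We conclude by applying
Theorem~\ref{thm:dilation} with $\lambda=0$.

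b) For the quiver with one vertex and $g$ loops, we have $-Cz=(2g-2)z$.
Condition~(\ref{eq:cuts}) holds for each $z\geq 2$. The value $z=1$ is also
admissible, since we may let the arrows act by non zero scalars. So if $r>0$,
Theorem~\ref{thm:dilation} applies with $z=\lceil r/(2g-2)\rceil$.
\end{proof}

\section{The Euclidean case}\label{s:euclidean}

\subsection{Koszul complexes}\label{ss:koszul}
We begin with pairs of matrices and will pass to arbitrary Euclidean quivers in
section~\ref{ss:mckay}. Let $S=k[\xi,\eta]$ and let $K$ be its field of
fractions. For a vector space $X$, we write $X_S=X\otimes S$ and
$X_K=X\otimes K$. The degree of an element of $X_S$ is its total degree in
$\xi$ and $\eta$. If $X$ is endowed with two endomorphisms $A$ and $B$, we
define maps
\[
X_S\xrightarrow{\ d^0_X\ }X_S^2\xrightarrow{\ d^1_X\ }X_S
\]
by
\[
d^0_X\psi=\big((A-\xi)\psi,\,(B-\eta)\psi\big),\qquad
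d^1_X(c_1,c_2)=(A-\xi)c_2-(B-\eta)c_1 .
\]
These are the maps which occur in the monad of a framed sheaf on the plane,
cf.~Chapter~2 of \cite{Nak99}. We use the same symbols for their extensions to
$K$. We have $d^1_Xd^0_X=[A,B]$. Over $K$, the map $A-\xi$ is invertible, so that
$d^0_X$ is injective and $d^1_X$ is surjective. If $A$ and $B$ commute, it
follows that the sequence is exact over $K$.

\begin{lemma}\label{lemma:koszul}
Suppose that $A$ and $B$ commute. If $c\in X_S^2$ has degree $\leq m$ and
$d^1_Xc=0$, then $c=d^0_X\psi$ for some $\psi\in X_S$ of degree $\leq m-1$.
\end{lemma}

\begin{proof}
Let $(c'_1,c'_2)$ be the homogeneous component of $c$ of highest degree. We have
$\xi c'_2=\eta c'_1$. Hence $(c'_1,c'_2)=(\xi\psi',\eta\psi')$ for some $\psi'$
of degree $\leq m-1$. The element $c+d^0_X\psi'$ lies in the kernel of $d^1_X$
and has smaller degree than $c$. The claim follows by induction.
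\end{proof}

\begin{lemma}\label{lemma:low-degree}
Let $M:K^q\to K^p$ be given by a matrix of rank $\rho$ whose entries are
polynomials of degree $\leq 1$. Let $N$ be its kernel. For $m\geq 0$, let $N_m$
be the subspace spanned over $K$ by the polynomial vectors of degree $\leq m$
in $N$. Then we have
\[
\dim_K N/N_m\leq\frac{2\rho}{m+1}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the dimension over $k$ of the space of polynomial vectors of degree
$\leq m$ in $N$. The space $N$ is the kernel of $\rho$ rows of $M$. The space
$N_m$ projects injectively to a suitable set of $\dim_K N_m$ coordinates. Thus,
we have
\[
q\binom{m+2}{2}-\rho\binom{m+3}{2}\leq\nu\leq\dim_K(N_m)\binom{m+2}{2}.
\]
After dividing by $\binom{m+2}{2}$, we find
$\dim_KN_m\geq q-\rho-2\rho/(m+1)$.
\end{proof}

\subsection{The examples}\label{ss:examples}
Fix integers $r\geq 1$ and $m\geq 0$. Let $T_1$ and $T_2$ be disjoint finite
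subsets of $k^2$ such that no non zero polynomial of degree $\leq m+1$ vanishes
on all of $T_1$ or on all of $T_2$. For $p\in T_1$ and $q\in T_2$, choose a
vector $e_{pq}\in k^2$ such that
\begin{equation}\label{eq:det}
\det(p-q,\,e_{pq})=1 .
\end{equation}
Put $W=k^r$. Let $V'$ and $V''$ be the spaces of $W$-valued functions on $T_1$
and $T_2$, and put $V=V'\oplus V''$. We define endomorphisms $A$ and $B$ of $V$
by the formulas
\begin{align*}
\big((Af)(p),(Bf)(p)\big)&=f(p)\otimes p+\sum_{q\in T_2}f(q)\otimes e_{pq},
&& p\in T_1,\\
\big((Af)(q),(Bf)(q)\big)&=f(q)\otimes q, && q\in T_2,
\end{align*}
where we identify $W^2$ with $W\otimes k^2$. They leave $V'$ invariant. On $V'$
and on $V/V'=V''$, they act by multiplication with the two coordinates. By
(\ref{eq:det}), we have
\[
[A,B]=IJ,
\]
where $I:W\to V$ is the inclusion of the constant functions into $V'$ and
$J:V\to W$ is the summation over $T_2$. So the commutator has rank $r$.

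\begin{lemma}\label{lemma:no-sections}
\begin{itemize}
\item[a)] If $c\in V_S^2$ has degree $\leq m$ and $d^1_Vc$ lies in $I(W_S)$,
then $c$ lies in $d^0_V(V_S)$.
\item[b)] If $\theta:V_S^2\to S$ is a linear form with coefficients of degree
$\leq m$ and $\theta d^0_V$ factors through $J$, then $\theta=\zeta d^1_V$ for
some linear form $\zeta:V_S\to S$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The image of $c$ in $(V''_S)^2$ lies in the kernel of $d^1_{V''}$. By
Lemma~\ref{lemma:koszul}, there is a $\psi\in V_S$ of degree $\leq m-1$ such
that $c'=c-d^0_V\psi$ lies in $(V'_S)^2$. Since $d^1_Vd^0_V=IJ$, we have
$d^1_{V'}c'=If$ for some $f\in W_S$, and $f$ has degree $\leq m+1$. Let
$p\in T_1$. If we take the component at $p$ of the last equation and substitute
$p$ for $(\xi,\eta)$, we find $f(p)=0$. By the choice of $T_1$, it follows that
$f=0$. Now Lemma~\ref{lemma:koszul}, applied to $V'$, shows that $c'$ lies in
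the image of $d^0_V$.

b) The transposed pair on the dual space $V^*$ is of the same form as $(A,B)$,
with $T_1$ and $T_2$ exchanged, except that its commutator is $-J^TI^T$. The
sign plays no role in the proof of a). Write $\theta=(\theta_1,\theta_2)$ with
$\theta_j\in V^*_S$. Then we have
$\theta d^0_V=d^1_{V^*}(-\theta_2,\theta_1)$. By a), there is a $\psi\in V^*_S$
such that $(-\theta_2,\theta_1)=d^0_{V^*}\psi$. This means that
$\theta=-\psi d^1_V$.
\end{proof}

\begin{proposition}\label{prop:commuting}
Suppose that $A$ and $B$ are the upper left blocks of two commuting
endomorphisms of a space $Y=V\oplus Z$. Then we have $\dim Z\geq r(m+1)/6$.
\end{proposition}

\begin{proof}
Put $n=\dim V$ and $e=\dim Z$. For $j=0,1$, we have block decompositions
\[
d^j_Y=\begin{pmatrix}d^j_V & a^j\\ b^j & d^j_Z\end{pmatrix},
\]
where $a^j$ and $b^j$ are constant matrices. The equation $d^1_Yd^0_Y=0$ yields
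\begin{equation}\label{eq:blocks}
a^1b^0=-IJ,\qquad d^1_Va^0=-a^1d^0_Z,\qquad d^1_Zb^0=-b^1d^0_V .
\end{equation}
Let $U\subset Z^2$ be the inverse image of $I(W)$ under $a^1$. Define
$\alpha:U\to W$ by $a^1|_U=I\alpha$. By the first equation, the image of $b^0$
lies in $U$ and we have $\alpha b^0=-J$. Put
\[
\mathcal{C}=\{c\in V_K^2\mid d^1_Vc\in I(W_K)\}
\]
and define $\omega:\mathcal{C}\to W_K$ by $d^1_Vc=I\omega(c)$. Since $d^1_V$ is
surjective over $K$, the space $\mathcal{C}$ has dimension $n+r$. Consider the
maps
\[
\Phi=(\alpha,d^1_Z):U_K\to W_K\oplus Z_K
\quad\mbox{and}\quad
\Psi:\mathcal{C}\to\cok\Phi,
\]
where $\Psi(c)$ is the class of $(\omega(c),b^1c)$. We will bound the rank and
the kernel of $\Psi$.

{\em First step: The rank of $\Psi$ is at most $4e/(m+1)$.}
The dual of $\cok\Phi$ is the space of linear forms $(f,\theta)$ on
$W_K\oplus Z_K$ such that $f\alpha+\theta d^1_Z$ vanishes on $U_K$. Suppose that
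such a form has polynomial coefficients of degree $\leq m$. By composing with
$b^0$ and using (\ref{eq:blocks}), we get
\[
\theta b^1d^0_V=-fJ .
\]
By part b) of Lemma~\ref{lemma:no-sections}, we have $\theta b^1=\zeta d^1_V$
for some $\zeta$. Hence $\zeta IJ=-fJ$. Since $J$ is surjective, we have
$f=-\zeta I$. For each $c\in\mathcal{C}$, it follows that
\[
f\omega(c)+\theta b^1c=-\zeta I\omega(c)+\zeta d^1_Vc=0 .
\]
Thus, all the forms of degree $\leq m$ on $\cok\Phi$ vanish on the image of
$\Psi$. We have $\rk\Phi\leq\dim U\leq 2e$. By Lemma~\ref{lemma:low-degree},
applied to the transpose of $\Phi$, these forms span a subspace of codimension
at most $4e/(m+1)$ in the dual of $\cok\Phi$. This proves the first step.

{\em Second step: The kernel of $\Psi$ has dimension at most $n+2e/(m+1)$.}
Put
\[
N=\{\phi\in Z_K\mid d^0_Z\phi\in U_K\}.
\]
Suppose that $\Psi(c)=0$. Then there is a $u\in U_K$ with $\alpha u=\omega(c)$
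and $d^1_Zu=b^1c$. This implies that $(c,-u)$ lies in the kernel of $d^1_Y$.
Since the endomorphisms of $Y$ commute, there are $\psi\in V_K$ and
$\phi\in Z_K$ such that
\[
c=d^0_V\psi+a^0\phi\quad\mbox{and}\quad -u=b^0\psi+d^0_Z\phi .
\]
The second equation shows that $\phi$ lies in $N$. So we have
\[
\ker\Psi\subset d^0_V(V_K)+a^0(N).
\]
Now let $\phi\in N$ be a polynomial vector of degree $\leq m$. By
(\ref{eq:blocks}), the element $d^1_Va^0\phi=-a^1d^0_Z\phi$ lies in $I(W_S)$. By
part a) of Lemma~\ref{lemma:no-sections}, the element $a^0\phi$ lies in the
image of $d^0_V$. By Lemma~\ref{lemma:low-degree}, applied to the map
$Z_K\to(Z^2/U)_K$ induced by $d^0_Z$, such vectors $\phi$ span a subspace of
codimension at most $2e/(m+1)$ in $N$. This proves the second step.

By adding the two estimates, we obtain $n+r\leq n+6e/(m+1)$.
\end{proof}

\subsection{Arbitrary Euclidean quivers}\label{ss:mckay}
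Let $Q$ be Euclidean. We use the McKay correspondence in the following form,
cf.~section~3 of \cite{CBH}. There is a finite subgroup $\Gamma$ of $\SL_2(k)$
whose irreducible representations $R_i$ are indexed by the vertices of $Q$.
Their dimensions are at most $6$. For a graded space $X$, put
$X^\sharp=\bigoplus_iX_i\otimes R_i$. There are isomorphisms
\[
E(X,Y)\cong\Hom_\Gamma(X^\sharp,\,Y^\sharp\otimes k^2),
\]
functorial in $X$ and $Y$, and non zero scalars $\sigma_i$ with the following
property: if $x\in E(X,X)$ corresponds to the map with components
$A,B:X^\sharp\to X^\sharp$, then
\[
[A,B]=\bigoplus_i\sigma_i\,\mu(x)_i\otimes 1_{R_i}.
\]
For the quiver with one loop, the group $\Gamma$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
Put $m=\ell-1$. We carry out the construction of section~\ref{ss:examples}
equivariantly. Each Zariski dense subset of $k^2$ contains $\binom{m+3}{2}$
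points which do not lie on a curve of degree $\leq m+1$. Let $T_1$ be the union
of the $\Gamma$-orbits of such a set of points. Let $T_2$ be obtained in the
same way from the complement of $T_1$.

A non trivial element of $\Gamma$ does not have the eigenvalue $1$. Since $T_1$
and $T_2$ are disjoint, the group $\Gamma$ therefore acts freely on
$T_1\times T_2$. Moreover, it preserves the determinant. So we can choose the
vectors in (\ref{eq:det}) in such a way that $e_{gp,gq}=g\,e_{pq}$ for all
$g\in\Gamma$. Let $\Gamma$ act on $V$ by permuting $T_1$ and $T_2$. Then the map
$(A,B):V\to V\otimes k^2$ is equivariant. Hence it corresponds to a
representation $x$ of $\ol{Q}$. We have $\df(x)\leq\rk[A,B]=r$ and
\[
\dim x\leq\dim V\leq r\,|\Gamma|\,(m+2)(m+3)\leq 6\,|\Gamma|\,r\ell^2 .
\]
Suppose that a dilation of $x$ by a graded space $Z$ is a $\Pi$-module. By
functoriality, it corresponds to a commuting pair on $V\oplus Z^\sharp$ whose
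upper left blocks are $A$ and $B$. Proposition~\ref{prop:commuting} yields
\[
6\dim Z\geq\dim Z^\sharp\geq r\ell/6 . \qedhere
\]
\end{proof}

\section{The classification and its application to nilpotent matrices}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:conclusion}
Conditions a) and b) are equivalent by Lemma~\ref{lemma:comparison}. They hold
for Dynkin quivers by Lemma~\ref{lemma:dynkin} and for wild quivers by
Corollary~\ref{cor:wild}. If $Q$ is Euclidean, then Theorem~\ref{thm:euclidean}
with $r=1$ shows that $\dil(x)$ is unbounded on the representations of defect at
most one. So b) fails in this case.

\subsection{Proof of Corollary~\ref{cor:nilpotent}}\label{ss:stars}
Let $Q$ be the star with central vertex $0$, further vertices $(i,j)$ and arrows
\[
h_{ij}:(i,j)\to(i,j-1),\qquad 1\leq i\leq p,\quad 1\leq j<m_i,
\]
where $(i,0)=0$. It is Euclidean precisely when $(m_1,\dots,m_p)$ is a
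permutation of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. These cases are
excluded by the hypothesis.

Following \cite{CB03b}, we put $V_0=k^n$ and $V_{(i,j)}=\im A_i^j$. We let
$h_{ij}$ act by the inclusion and the opposite arrow by $A_i$. The resulting
representation $x$ satisfies the preprojective relation at all vertices other
than $0$, and we have $\mu(x)_0=\sum_iA_i$. So its defect is $r$. By
Theorem~\ref{thm:main}, we have $\dist(x)\leq\kappa r$ for a constant $\kappa$
which only depends on $Q$. Let $y$ be a $\Pi$-module on $V\oplus Z$ which
realizes $\dist(x)$. Put
\[
N_{ij}=y_{h_{ij}}\,y_{\ol{h_{ij}}}\quad\mbox{for } j<m_i,\qquad N_{im_i}=0,
\qquad A'_i=N_{i1}.
\]
The relation at the vertex $0$ states that $\sum_iA'_i=0$. The relation at
$(i,j)$ states that $y_{\ol{h_{ij}}}\,y_{h_{ij}}=N_{i,j+1}$. So we have
\[
N_{ij}^{\,q+1}=y_{h_{ij}}\,N_{i,j+1}^{\,q}\,y_{\ol{h_{ij}}}
\]
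for all $q\geq 0$, and descending induction on $j$ gives $(A'_i)^{m_i}=0$.
Finally, both $\dim Z_0$ and the rank of $A'_i-(A_i\oplus 0)$ are at most
$\dist(x)$.

\end{document}
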